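\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist{itemsep=1pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\Li}{\mathcal{C}}
\newcommand*{\R}{\mathsf{Rat}}
\newcommand*{\sem}[1]{\llbracket #1\rrbracket}
\newcommand*{\fr}[1]{\langle #1\rangle}
\newcommand*{\suc}{\mathsf{suc}}
\newcommand*{\rk}{\operatorname{rk}}
\newcommand*{\hd}{\operatorname{head}}
\newcommand*{\ft}{\operatorname{foot}}
\newcommand*{\emb}{\preccurlyeq}
\newcommand*{\fac}{\sqsubseteq}

\begin{document}

\title{Solving Ehrenfeucht-Fra\"iss\'e Games on Omega-Terms in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsf{\textbf{Abstract.}}
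Huschenbett and Kufleitner characterized the identities of omega-terms which hold in a fragment of first-order logic by an infinite game on labeled linear orders. We show that for every level of the quantifier alternation hierarchy, with or without successor, the winner of this game can be computed in polynomial time. The polynomial does not depend on the level. Hence identities and inequalities of omega-terms are decidable in polynomial time over all levels of the Straubing-Th\'erien hierarchy and of the dot-depth hierarchy. For the former, Almeida, Kl\'ima and Kunc (Forum Math., 2018) proved decidability without a complexity bound.

We also determine how many alternations Spoiler needs. An omega-term of Strahler number $k$ is distinguished from every inequivalent omega-term by a $\Sigma_{2k+2}$-sentence, and this is optimal for every $k$. In terms of the size $N$ of the term, the worst case is $\Theta(\log N)$ alternations.
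\end{abstract}

\section{Introduction}

Counting quantifier alternations divides first-order logic over words into fragments $\Sigma_n$. Over the signature $[<]$, these fragments and their Boolean closures define the half levels and the full levels of the Straubing-Th\'erien hierarchy~\cite{PP}. With the successor predicate they define the dot-depth hierarchy~\cite{Tho}. Membership is known to be decidable only for the first few levels, see~\cite{PZ}. A second basic question about a level is its word problem for omega-terms: does a given identity $s=t$, or a given inequality $s\le t$, hold in it?

For full first-order logic, that is, for aperiodic monoids, the word problem was solved by McCammond~\cite{McC}. Huschenbett and Kufleitner~\cite{HK} interpret each omega-term as a countable labeled linear order. By their main theorem, an identity holds in a fragment exactly when Duplicator wins an Ehrenfeucht-Fra\"iss\'e game on the two orders. Both the orders and the plays are infinite, so the theorem is not an algorithm. For full first-order logic the game amounts to isomorphism. This gave an exponential time bound in~\cite{HK}, and an improvement to polynomial time by means of~\cite{LM} was announced later, as reported in~\cite{GS}. Van Gool and Steinberg~\cite{GS} explained the role of the orders by proving that they are saturated. Efficient algorithms are also known for the alternation hierarchy of two-variable logic~\cite{KW}. The closest result to ours is due to Almeida, Kl\'ima and Kunc~\cite{AKK}, who proved that inequalities are decidable over each level of the Straubing-Th\'erien hierarchy. Their procedure enumerates proofs and finite counterexamples in parallel, and it comes with no bound on the running time.

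In this paper we make the theorem of Huschenbett and Kufleitner effective on both alternation hierarchies. The winner of the $\Sigma_n$-game can be computed in polynomial time, even if $n$ is part of the input (Theorem~\ref{thm:main}). The idea is to cut the two orders into blocks according to Green's $\mathcal J$-order at the previous level. Only polynomially many blocks occur, and the same supply of blocks serves all levels. We also show that the game for full first-order logic is decided after few alternations (Theorem~\ref{thm:collapse}). If $s$ contains $p$ omega-powers and $s\le t$ holds in $\Sigma_n[<]$ for some $n\ge 2\log_2(p+1)+2$, then $s=t$ holds in all finite aperiodic monoids. This follows from an exact bound in terms of the Strahler number of $s$.

Several of our tools are known. Lemma~\ref{lem:basic} contains the lifting of factorizations from~\cite{AKK} and the inequalities for polynomial closure from~\cite{PW,ABKK}. Theorem~\ref{thm:emb} combines saturation with the usual description of back-and-forth relations on linear orders by intervals, cf.~\cite{AK}. Condensing an order into blocks is classical, and Bloom and \'Esik~\cite{BE} use it for deciding isomorphism. The greedy step of our algorithm is the inclusion test for products of downward closed languages~\cite{ACBJ}.

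As in~\cite{HK}, the idempotent power is written $\pi$, and $\omega$ always denotes an order type.

\section{Preliminaries}

\subparagraph*{Terms and Words.}
A \emph{$\pi$-term} is a finite sequence of \emph{items}. An item is a letter or a \emph{power} $y^\pi$, whose \emph{body} $y$ is a non-empty $\pi$-term. The size of a term is its length as a string. The two sides of an identity or inequality are assumed to be non-empty.

A \emph{word} is a countable labeled linear order, taken up to isomorphism. Let $\omega,\omega^*,\zeta,\eta$ be the order types of $\mathbb N,-\mathbb N,\mathbb Z,\mathbb Q$, and let $\varrho=\omega+\zeta\cdot\eta+\omega^*$. Thus
\[ u^\varrho=u^\omega\,(u^\zeta)^\eta\,u^{\omega^*}. \]
Reading $\pi$ as $\varrho$ turns a term $t$ into a word $\sem t$. Such words are \emph{$\varrho$-rational}, and $\R$ is the set of all of them. We usually write $t$ for $\sem t$. A \emph{$\varrho$-power} is a word $u^\varrho$ with $u\in\R$ non-empty. We use $u^\varrho u^\varrho=uu^\varrho=u^\varrho u=u^\varrho$ and $(uv)^\varrho u=u(vu)^\varrho$ without comment.

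An \emph{interval} is a convex part of a word in $\R$. The closed interval from $p$ to $q$ in $X$ is $X[p,q]$. A \emph{factor} is a closed interval or the empty word $\varepsilon$. Every closed interval of $\varrho$ is finite or of type $\varrho$. By induction, every factor of $\sem t$ is therefore a product of letters and of powers occurring in $t$.

\subparagraph*{Logic over Words.}
We need three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item For every $k$ and all large $j$, the words $u^\varrho$ and $u^j$ satisfy the same first-order sentences of quantifier depth at most $k$ \cite[Lemma~3.5]{HK}. Hence a sentence true in all finite words is true throughout $\R$. In particular, every non-empty set of positions which is definable with parameters has a least and a greatest element.
\item Every word in $\R$ is $\omega$-saturated~\cite{GS}: a set of formulae with finitely many free variables and parameters is satisfiable in it if all its finite subsets are. In particular, elementarily equivalent words in $\R$ are equal.
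\item The identity $s=t$ holds in all finite aperiodic monoids if and only if $\sem s=\sem t$ \cite[Proposition~5.2]{HK}.
\end{enumerate}

\subparagraph*{Fragments.}
The fragment $\Sigma_n[<]$ allows $n$ alternating blocks of quantifiers, the first of them existential. In $\Sigma_n[<,\suc]$ the predicates $\suc$, $\mathsf{min}$, $\mathsf{max}$ and $\mathsf{empty}$ are available too. To treat both hierarchies at once, we let $(\F_n)_{n\ge1}$ be either of the following chains:
\begin{itemize}
\item $\F_n=\Sigma_n[<]$ for all $n$;
\item $\F_1$ is $\Sigma_1[<]$ without label predicates, and $\F_{n+1}=\Sigma_n[<,\suc]$.
\end{itemize}
For $u,v\in\R$ we write $u\le_n v$ if every $\F_n$-sentence true in $u$ is true in $v$, and $u\equiv_n v$ if $u\le_n v\le_n u$. Note that $u\le_n v$ implies $|u|\le|v|$ for the lengths in $\mathbb N\cup\{\infty\}$. In the second chain, this is all that $\le_1$ says.

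By the usual composition of strategies \cite[Proposition~3.4]{HK}, the relation $\le_n$ is compatible with concatenation. The same is true for formulae with free variables and for formulae of bounded depth. Over a finite alphabet containing the letters at hand, let $M_{n,k}$ be the quotient of $\R$ by agreement on the $\F_n$-sentences of depth at most $k$. This is a finite aperiodic monoid, in which $u^\varrho$ is the idempotent power of $u$. Recall that in such a monoid $xy\ge_{\mathcal J}x$ implies $xy\mathrel{\mathcal R}x$, that the dual holds for $\mathcal L$, and that elements which are both $\mathcal R$- and $\mathcal L$-equivalent are equal.

Let $t_j$ be the finite word obtained from $t$ by reading $\pi$ as $j$. Let $\F$ be $\Sigma_n[<]$ or $\Sigma_n[<,\suc]$. The inequality $s\le t$ \emph{holds in $\F$} if for every $\F$-definable language $L$, every substitution $h$ and all finite words $x,y$ we have
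\[ x\,h(s_j)\,y\in L\ \Longrightarrow\ x\,h(t_j)\,y\in L\qquad\text{for all large }j. \]
In the presence of $\suc$, substitutions are non-erasing. This is validity in the syntactic ordered monoids, respectively semigroups. It is equivalent to the condition that every $\F$-sentence true in $\sem s$ is true in $\sem t$. Indeed, both directions follow from (F1), because $\{w\mid x\,h(w)\,y\in L\}$ is again $\F$-definable~\cite{KL}. By \cite[Theorem~3.3]{HK}, it is also equivalent to Duplicator having a winning strategy in the $\F$-game on $(\sem s,\sem t)$. Our task is therefore to understand the relations $\le_n$.

\section{Ehrenfeucht-Fra\"iss\'e Games and Embeddings}
\label{sec:emb}

In this section we replace Duplicator's answers to the first block of quantifiers by a single map, and we study how this map acts on the parts of a word. The proofs of the first three statements use standard arguments and are given in Appendix~\ref{app:emb}.

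Let $X,Y$ be intervals. An \emph{$n$-embedding} $h\colon X\to Y$ is a strictly increasing, label-preserving map with $X[p,q]\equiv_n Y[hp,hq]$ for all $p\le q$. It maps adjacent positions to adjacent positions, since $\equiv_n$ preserves lengths. It is \emph{full} if its image is coinitial and cofinal in $Y$. We write $X\emb_n Y$ if there is a full $n$-embedding.

\begin{theorem}\label{thm:emb}
For all $u,v\in\R$ and $n\ge1$ the following are equivalent:
\begin{enumerate}
\item $u\le_{n+1}v$.
\item $u\emb_n v$.
\end{enumerate}
In particular, $u\le_{n+1}v$ implies $u\equiv_n v$.
\end{theorem}

\begin{lemma}\label{lem:basic}
The following hold in $\R$.
\begin{enumerate}
\item If $u_1u_2\le_n v$, then $v=v_1v_2$ with $u_1\le_n v_1$ and $u_2\le_n v_2$.
\item If $e$ is a $\varrho$-power and $z\le_n e$, then $e\le_{n+1}eze$.
\end{enumerate}
\end{lemma}

\noindent
We write $u\fac_n v$ if $u\le_n v'$ for some factor $v'$ of $v$. By Lemma~\ref{lem:basic}, this means that $\alpha u\beta\le_n v$ for some $\alpha,\beta\in\R$. So $\fac_n$ is a preorder. It contains $\le_n$, the factor relation and $\fac_{n+1}$.

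\begin{lemma}\label{lem:fac}
Let $c,e$ be $\varrho$-powers. The following hold in $\R$.
\begin{enumerate}
\item If $y^juz^j\fac_n v$ for all $j$, then $y^\varrho uz^\varrho\fac_n v$.
\item If $e\fac_n uv$, then $e\fac_n u$ or $e\fac_n v$.
\item If $u\fac_n e$, then $e\equiv_n\alpha u\beta$ for some $\alpha,\beta$. Hence $u\ge_{\mathcal J}e$ in every $M_{n,k}$.
\item If $e\fac_n c$, $uc\fac_n e$ and $cv\fac_n e$, then $ucv\fac_n e$.
\end{enumerate}
\end{lemma}

\noindent
Both of our main results rest on the following decomposition.

\begin{definition}
A \emph{light class} for level $n$ is a set $\Li\subseteq\R$ which contains the finite words, is closed under concatenation, and is downward closed for $\fac_n$. A word of $\R$, or a term denoting it, is \emph{light} if it lies in $\Li$ and \emph{heavy} otherwise. A heavy power is \emph{minimal} if its body is light. Two positions $p\le q$ of an interval $X$ are in the same \emph{block} if $X[p,q]$ is light. A block is \emph{inner} if it is neither the first nor the last one.
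\end{definition}

\noindent
The blocks partition $X$ into convex sets, and adjacent positions are in the same block. We describe blocks by \emph{frames}. A frame is a triple $\fr{w,x,w'}$ of terms and denotes the interval $w^{\omega^*}x\,w'^{\omega}$. Its \emph{tails} $w,w'$ may be empty, and we regard a term $x$ as the frame $\fr{\varepsilon,x,\varepsilon}$. The items of a frame are those of the sequence $\cdots wwxw'w'\cdots$.

For a heavy power $g=y^\pi$ we define frames $\hd(g)$, $\ft(g)$ and a finite set $\Gamma(g)$ of frames. If $g$ is minimal, then $\hd(g)=y^\omega$, $\ft(g)=y^{\omega^*}$ and $\Gamma(g)=\{\fr{y,\varepsilon,y}\}$. Otherwise write $y=x_0g_1x_1\cdots g_kx_k$ with light terms $x_i$ and heavy items $g_i$. Then $\hd(g)=x_0\hd(g_1)$ and $\ft(g)=\ft(g_k)\,x_k$. The set $\Gamma(g)$ consists of the members of all $\Gamma(g_i)$, the frames $\ft(g_i)\,x_i\hd(g_{i+1})$ for $1\le i<k$, and the \emph{wrap} $\ft(g_k)\,x_kx_0\hd(g_1)$.

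The \emph{links} of a frame $X$ are the intervals $\ft(g)\,z\hd(g')$, where $g,g'$ are consecutive heavy items of $X$ and $z$ is the term between them. If there is a first heavy item $g$, then the part of $X$ up to and including $\hd(g)$ is a link too, and symmetrically for a last heavy item. If there is no heavy item, then $X$ is its only link. All links and all members of $\Gamma(g)$ are frames with light components.

\begin{lemma}\label{lem:blocks}
Let $g=y^\pi$ be a heavy power and let $X$ be a frame.
\begin{enumerate}
\item The first and last blocks of $g$ are $\hd(g)$ and $\ft(g)$. Its inner blocks are copies of members of $\Gamma(g)$. Each of the $\eta$ copies of $y^\zeta$ in $g$ is a union of inner blocks, among which every member of $\Gamma(g)$ occurs.
\item The blocks of $X$ are its links and the inner blocks of its heavy items.
\item Every block of $X$ except the last ends with a word $z^\omega$ lying inside a heavy item, where $z^\pi$ is a minimal heavy power occurring in that item. The symmetric statement holds for every block except the first.
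\item An $n$-embedding $h\colon X\to Y$ induces a strictly increasing map $\psi$ on blocks. We have $B\emb_n\psi(B)$ for all inner blocks $B$, and for all blocks if $h$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed interval of $g$ which meets two of the parts $y^\omega$, $y^\zeta$, $y^{\omega^*}$ has the factor $y^\varrho$ and is heavy. If $y$ is light, then every closed interval inside one part is a factor of some $y^j$ and is light. This proves 1.\ for minimal powers. When words are concatenated, the last block of one merges with the first block of the next and no other block changes. Statements 1.\ to 3.\ follow by induction.

The map $\psi$ exists and is strictly increasing because $\equiv_n$ preserves lightness. Let $B$ end with $z^\omega$ as in 3., and let $p$ be the first position of this $z^\omega$. If $h(B)$ had an upper bound $q$ in $\psi(B)$, then $z^j\fac_n Y[hp,q]$ for all $j$. Then $z^\varrho$ would be light by Lemma~\ref{lem:fac}.1. So $h(B)$ is cofinal in $\psi(B)$. For a last block $B$ the same follows from fullness. The left side is symmetric.
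\end{proof}

\section{Ehrenfeucht-Fra\"iss\'e Games with Few Alternations}
\label{sec:collapse}

The \emph{depth} of a term is the nesting depth of its powers. The \emph{Strahler number} of a letter is $0$, and that of a term is the maximum over its items. Let $y$ have Strahler number $k$. Then $y^\pi$ has Strahler number $k$ if $k\ge1$ and exactly one item of $y$ attains $k$. Otherwise it has Strahler number $k+1$. By induction, a term of Strahler number $k$ contains at least $2^k-1$ powers.

\begin{theorem}\label{thm:collapse}
Let $s$ be a $\pi$-term of depth at most $d$, where $d\ge1$, and of Strahler number at most $k$. For every $\pi$-term $t$ the following are equivalent:
\begin{enumerate}
\item The identity $s=t$ holds in all finite aperiodic monoids.
\item Duplicator wins the $\F_{d+1}$-games on $(\sem s,\sem t)$ and $(\sem t,\sem s)$.
\item Duplicator wins the $\F_{2k+2}$-game on $(\sem s,\sem t)$.
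\end{enumerate}
\end{theorem}

\noindent
Both bounds are optimal by Proposition~\ref{prop:lower} below. Call $u\in\R$ \emph{$n$-determined} if $v\equiv_n u$ implies $v=u$ for all $v\in\R$. For the next two lemmas, let $G$ be a set of $n$-determined powers which contains all powers occurring in its members. Let $\Li_G$ be the set of products of letters and members of $G$.

\begin{lemma}\label{lem:rigid}
The set $\Li_G$ is a light class for level $n$. If $X$ is a frame with light components and $X\emb_n Y$, then $X=Y$.
\end{lemma}

\begin{proof}
The set $\Li_G$ is closed under factors. Let $u\fac_n v\in\Li_G$ and let $e$ be a power among the items of a term for $u$. Since $e$ is infinite, Lemma~\ref{lem:fac}.2 gives $e\fac_n f$ for some $f\in G$. By Lemma~\ref{lem:fac}.3 we have $f\equiv_n\alpha e\beta$, and so $f=\alpha e\beta$. Thus $e\in\Li_G$, and hence $u\in\Li_G$.

For the second claim, cut $X$ into letters and members of $G$, indexed by an interval of $\mathbb Z$. A full $n$-embedding preserves adjacency, so the closed intervals spanned by the images of the pieces partition $Y$. Each of them is isomorphic to its piece.
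\end{proof}

\noindent
By Lemma~\ref{lem:blocks}.4, a full $n$-embedding now maps blocks to isomorphic blocks. A block is \emph{periodic} if it is isomorphic to $y^\zeta$ for some light $y$ with $y^\varrho$ heavy. All other blocks are \emph{defects}. The first and the last block of a non-empty $u\in\R$ have an endpoint, so they are defects. Let $\partial u$ be the sequence of defects of $u$, each labeled by its isomorphism type.

\begin{lemma}\label{lem:defects}
For non-empty $u\in\R$, the word $\partial u$ is $\varrho$-rational and determines $u$.
\end{lemma}

\begin{proof}
Fix a term for $u$. A \emph{run} is the sequence $(y^\zeta)^\eta$ of inner blocks in a copy of a minimal heavy power $y^\pi$. Let $\lambda$ be the sequence of all blocks outside runs. The inner blocks of a minimal heavy power contribute nothing to $\lambda$. Those of any other heavy power $y^\pi$ contribute
\begin{equation}\label{eq:wrap}
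(\mu W)^\varrho\mu,
\end{equation}
where $W$ is the wrap and $\mu$ is the contribution of the inner blocks of $y$. By induction, $\lambda$ is $\varrho$-rational, there is exactly one run between any two consecutive members of $\lambda$, and there are no other runs. Erasing the periodic letters of $\lambda$ gives $\partial u$, which is therefore $\varrho$-rational.

Suppose that a block ends both with $y^\omega$ and with $z^\omega$, where $y,z$ are light and $y^\varrho,z^\varrho$ are heavy. Then every $y^j$ is a factor of $z^\varrho$, so $y^\varrho\fac_{n+1}z^\varrho$ by Lemma~\ref{lem:fac}.1. Theorem~\ref{thm:emb} gives an $n$-embedding $y^\varrho\to z^\varrho$. It maps an inner block to an isomorphic block, whence $y^\zeta=z^\zeta$. So the type of a member of $\lambda$ determines the type of the blocks in the following run, and symmetrically in the preceding run. If the member is periodic, then both types are its own.

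By (F1) applied to $\lambda$, every periodic block lies between two consecutive defects $B<C$. All blocks between $B$ and $C$ have the type determined by $B$. Otherwise there would be a least member of $\lambda$ between them with another type, and the run before it would give a contradiction. Finally, no two blocks of $u$ are adjacent, since each block except the last lies in a run or is followed by one. So the blocks between $B$ and $C$ have order type $\eta$. This reconstructs $u$ from $\partial u$.
\end{proof}

\noindent
For pairwise distinct letters $a_1,a_2,\dots$ we call $Z_0=\varepsilon$ and $Z_m=(Z_{m-1}a_m)^\varrho Z_{m-1}$ \emph{Zimin words}.

\begin{lemma}\label{lem:zimin}
If $Z$ is a Zimin word and $W$ is a letter or empty, then $(ZW)^\varrho Z$ is a Zimin word.
\end{lemma}

\begin{proof}
Let $Z=Z_m$. If $W$ is a new letter, there is nothing to show. Otherwise we claim that $Z_mWZ_m=Z_m$. This is immediate if $m=0$ or $W=a_m$. In the remaining cases, induction gives
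\[ Z_mWZ_m=(Z_{m-1}a_m)^\varrho\,Z_{m-1}WZ_{m-1}\,(a_mZ_{m-1})^\varrho
=(Z_{m-1}a_m)^\varrho Z_{m-1}(a_mZ_{m-1})^\varrho=Z_m. \]
Hence $(ZW)^jZ=Z$ for all $j$, and $(ZW)^\varrho Z=Z$ by (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
By (F3), statement 1.\ means $\sem s=\sem t$, and so it implies the other two.

\medskip\noindent\emph{``2. $\Rightarrow$ 1.''}
We show by induction on $d\ge1$ that every non-empty $u$ of depth at most $d$ is $(d+1)$-determined. Let $n=d$ and let $G$ consist of the powers of depth less than $d$. For $d=1$ there are none. Every heavy power in $u$ is minimal, so $\partial u$ is finite. If $v\equiv_{n+1}u$, then $u\emb_n v\emb_n u$. Thus $\partial u$ and $\partial v$ embed into each other. They are equal, and $u=v$ by Lemma~\ref{lem:defects}.

\medskip\noindent\emph{``3. $\Rightarrow$ 1.''}
Let $n=2k+1$ and let $G$ consist of the powers of Strahler number at most $k$. We show by induction on $k$ that they are $n$-determined. This suffices, because $s$ is then light, and $s\emb_n t$ implies $\sem s=\sem t$ by Lemma~\ref{lem:rigid}. For $k=0$ the set $G$ is empty.

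For the inductive step, let $u$ be a power of Strahler number $k+1$ and let $v\equiv_{n+2}u$. If one of $u,v$ is light for $\Li_G$, then $u=v$ by Lemma~\ref{lem:rigid}. So let both be heavy. Every heavy power in $u$ has Strahler number $k+1$, so its body has at most one heavy item. By \eqref{eq:wrap} and Lemma~\ref{lem:zimin}, the inner defects of $u$ form a Zimin word.

Take a full $(n+1)$-embedding $h\colon v\to u$. It is an $n$-embedding as well, so it induces a type-preserving map $\psi$ on blocks. Let $B<C$ be blocks of $v$ with $p\in B$ and $q\in C$. From $u[hp,hq]\equiv_{n+1}v[p,q]$ we get $u[hp,hq]\emb_n v[p,q]$. Together with $\psi$, this shows:
\begin{quote}
$(*)$\quad Each type of defect occurs equally often strictly between $B$ and $C$ and strictly between $\psi(B)$ and $\psi(C)$.
\end{quote}
We claim that if $B<C$ are defects and the defects between $\psi(B)$ and $\psi(C)$ form $Z_m$, then so do those between $B$ and $C$. For $m=0$ this is $(*)$. Let $m\ge1$. The occurrences of $a_m$ between $B$ and $C$ form an infinite $\varrho$-rational word over one letter, so they have order type $\varrho$. Mark them, and mark $B$ and $C$. By (F1), each unmarked defect between $B$ and $C$ lies between two consecutive marked ones. By $(*)$, the images of two consecutive marked defects enclose no $a_m$, so they enclose exactly $Z_{m-1}$. By induction on $m$, the marked defects enclose $Z_{m-1}$ too. This proves the claim.

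The map $\psi$ preserves the first and the last block. Applying the claim to these gives $\partial v=\partial u$, and so $v=u$.
\end{proof}

\noindent
The first family below follows the familiar pattern for separating the levels of the hierarchy, cf.~\cite{BK}. The second gains two levels in each step.

\begin{proposition}\label{prop:lower}
For all $d,k\ge0$ there are terms $x,y$ with $\sem x\ne\sem y$ of each of the following kinds:
\begin{enumerate}
\item $x\le_{d+1}y$, and both terms have depth $d$ and fewer than $3^d$ powers.
\item $x\le_{2k+1}y$, and both terms have Strahler number at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both constructions start from $a\le_1 ab$. Let $x\le_n y$ denote different words. Take a new letter $c$, and put $X=xc$, $Y=yc$ and $e=Y^\pi$. Because of the delimiter $c$, different words over $\{X,Y\}$ remain different after substitution.

We have $eXe\le_n eYe=e$, so Lemma~\ref{lem:basic}.2 gives $e\le_{n+1}eXe$. These words differ and the depth has grown by one. A bound $p$ on the number of powers becomes $3p+2$. This proves 1.

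Now let $g=(eX)^\pi$ and $f=(gX)^\pi$. Since $(eX)^je\le_n e$ for all $j$, we have $ge\le_n e$ by (F1). Lemma~\ref{lem:basic}.2 gives $e\le_{n+1}ge$, and so $eX\le_{n+1}geX=g$. Hence $feXXf\le_{n+1}fgXf=f$, and the same lemma gives $f\le_{n+2}feXXf$. Only the second of these words has the factor $XXeXX$. If $x,y$ have Strahler number at most $k$, then the bodies of $e$, $g$, $f$ each have at most one item of larger Strahler number. So $e$, $g$, $f$ have Strahler number at most $k+1$. This proves 2.
\end{proof}

\section{The Word Problem for $\pi$-Terms over the Alternation Hierarchies}
\label{sec:algo}

\begin{theorem}\label{thm:main}
Given $\pi$-terms $s,t$ and a number $n\ge1$ in binary, one can decide in polynomial time whether Duplicator wins the $\Sigma_n[<]$-game on $(\sem s,\sem t)$, that is, whether $s\le t$ holds in $\Sigma_n[<]$. The same is true for $\Sigma_n[<,\suc]$.
\end{theorem}

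\noindent
Exchanging $s$ and $t$ covers $\Pi_n$, and testing both directions covers the Boolean closure of $\Sigma_n$. So the theorem applies to all half levels and full levels of both hierarchies.

Let $N$ be the total size of $s$ and $t$, and let $E$ be the set of powers occurring in them. Fix a level $n$. A \emph{ranking} is a surjection $\rk\colon E\to\{1,\dots,m\}$ such that
\[ e\fac_n f\ \Longrightarrow\ \rk e\le\rk f
\qquad\text{and}\qquad
\rk e=\rk f\ \Longrightarrow\ e\fac_n f. \]
Choose a power $e_r$ of each rank $r$. For $0\le r\le m$, let $\Li_r$ be the set of all $u\in\R$ such that no $e\in E$ of rank greater than $r$ satisfies $e\fac_n u$. By Lemma~\ref{lem:fac}.2 this is a light class. It contains $e\in E$ if and only if $\rk e\le r$.

An \emph{$r$-frame} is a non-empty frame whose items are letters or members of $E$ of rank at most $r$, and in which each non-empty tail is the body of a power in $E$ of rank greater than $r$. Thus $s$ and $t$ are $m$-frames. We compare $r$-frames by recursion on $r$.

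Let $X$ be an $r$-frame with $r\ge1$. \emph{Its blocks are always taken with respect to $\Li_{r-1}$.} Its heavy items are those of rank $r$, and its blocks are $(r-1)$-frames. The links and the heavy items of $X$ are its \emph{atoms}. They alternate, and their sequence is indexed by an interval of $\mathbb Z$. Each block belongs to one atom, either as that link or as an inner block of that item. For a link $B$ we put $\Gamma(B)=\{B\}$.

\begin{definition}
An $(r-1)$-frame is \emph{soft} (for rank $r$) if it has no first and no last position and every factor $u$ of it satisfies $u\fac_n e_r$. Otherwise it is \emph{hard}.
\end{definition}

\noindent
Inner blocks of heavy items are soft. If $B\emb_n C$, then $B$ is soft if and only if $C$ is. By Lemma~\ref{lem:fac}.1, a frame $\fr{y,x,z}$ is soft if and only if $y,z$ are non-empty and $y^\pi xz^\pi\fac_n e_r$. In that case $y^\pi$ and $z^\pi$ have rank $r$.

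\begin{lemma}\label{lem:soft}
Let $X$ be an $r$-frame with $r\ge1$.
\begin{enumerate}
\item If $p\le q$ lie in heavy items and all links between these items are soft, then $X[p,q]\fac_n e_r$.
\item The hard links are coinitial and cofinal among the atoms of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,g'$ be consecutive heavy items with the term $x$ between them. We can write $g=\alpha y^\varrho\beta$ and $g'=\gamma z^\varrho\delta$, where $y^\pi,z^\pi$ have rank $r$ and the link is $\fr{y,\beta x\gamma,z}$. Suppose that this link is soft and that $ug\fac_n e_r$. The three words
\[ u\alpha y^\varrho,\qquad y^\varrho\beta x\gamma z^\varrho,\qquad z^\varrho\delta \]
are $\fac_n e_r$, and they overlap in $y^\varrho$ and $z^\varrho$. Two applications of Lemma~\ref{lem:fac}.4 give $ugxg'\fac_n e_r$. Now 1.\ follows by induction on the number of links.

If there is a last atom, then it is a link whose right tail is empty or belongs to a power of rank greater than $r$. So it is hard. Otherwise the right tail $w'$ of $X$ is heavy. If all links from some point on were soft, then $w'^j\fac_n e_r$ for all $j$ by 1. This would give $w'^\pi\fac_n e_r$, although $\rk w'^\pi>r$. The left side is symmetric.
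\end{proof}

\noindent
The next lemma is the central step. It shows that embeddings of single blocks can be chosen independently of each other, and that soft blocks may be skipped.

\begin{lemma}\label{lem:glue}
Let $X,Y$ be $r$-frames with $r\ge1$. Let $\psi$ be a strictly increasing map from a convex set of blocks of $X$ to the blocks of $Y$. Suppose that the image of $\psi$ contains every hard block lying between two of its members. Then any union $h$ of full $n$-embeddings $B\to\psi(B)$, one for each block $B$ in the domain of $\psi$, is an $n$-embedding.
\end{lemma}

\begin{proof}
We have to show $X[p,q]\equiv_n Y[hp,hq]$ for $p\in B$ and $q\in B'$, where $B<B'$. We may cut $X[p,q]$ between adjacent positions and treat the pieces separately, because $h$ preserves adjacency. There are only finitely many hard blocks between $B$ and $B'$. After cutting inside each of them, we may assume that all blocks strictly between $B$ and $B'$ are soft. Then so are those between $\psi(B)$ and $\psi(B')$, since a hard one would be the image of a hard block.

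By Lemma~\ref{lem:blocks}.3, the block $B$ ends with some $y^\omega$ inside a heavy item, where $\rk y^\pi=r$. The block $\psi(B)$ also ends inside a heavy item, and $h(B)$ is cofinal in it. After one more cut we may assume that $p$ and $hp$ lie in these final parts. We do the same for $q$ and $hq$. Lemma~\ref{lem:soft} now gives
\[ X[p,q]\fac_n e_r\qquad\text{and}\qquad Y[hp,hq]\fac_n e_r. \]
Fix $k$ and compute in $M_{n,k}$. Choose $p'\in B$ so far to the right that $X[p,p']$ has a factor $y^j$ which equals $y^\varrho$ in $M_{n,k}$. Let $c$ be the common value of $X[p,p']$ and $Y[hp,hp']$. By Lemma~\ref{lem:fac}.3,
\[ X[p,q],\ Y[hp,hq]\ \ge_{\mathcal J}\ e_r\ \ge_{\mathcal J}\ y^\varrho\ \ge_{\mathcal J}\ c. \]
Both $X[p,q]$ and $Y[hp,hq]$ have a prefix of value $c$, so both are $\mathcal R$-equivalent to $c$. By the symmetric argument in $B'$ they are $\mathcal L$-equivalent to each other. Hence they are equal in $M_{n,k}$, for every $k$.
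\end{proof}

\noindent
An \emph{alignment} of $X$ with $Y$ is a non-decreasing map $\varphi$ from the atoms of $X$ to the atoms of $Y$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item For each atom $\alpha$ and each $B\in\Gamma(\alpha)$ there is $C\in\Gamma(\varphi(\alpha))$ with $B\emb_n C$.
\item Heavy items are mapped to heavy items.
\item Every link of $Y$ has at most one preimage, and every hard link has exactly one.
\end{enumerate}

\begin{proposition}\label{prop:align}
For all $r$-frames $X,Y$ with $r\ge1$ the following are equivalent:
\begin{enumerate}
\item $X\emb_n Y$.
\item There is an alignment of $X$ with $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{``1. $\Rightarrow$ 2.''}
Let $h$ be a full $n$-embedding and let $\psi$ be the induced map on blocks. We first show that a block $C$ of $Y$ outside the image of $\psi$ is soft. By fullness, $C$ is inner and so has no endpoints. It splits $X$ into the two non-empty sets of positions which are mapped to its left and to its right. This cut is not between adjacent positions, so it lies inside an item $g$. It separates blocks, so $g$ is heavy. Let $p,q$ be the endpoints of $g$. Then $C$ lies within $Y[hp,hq]\equiv_n g\fac_n e_r$, and $C$ is soft.

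For a link $B$, let $\varphi(B)$ be the atom to which $\psi(B)$ belongs. The image of a heavy item $g=y^\pi$ meets only finitely many atoms. Hence some atom receives infinitely many entire copies of $y^\zeta$. It is a heavy item, since a link is a single block. Let it be $\varphi(g)$. The map $\varphi$ is non-decreasing and satisfies (A1) by Lemma~\ref{lem:blocks}. A link of $Y$ has at most one preimage as $\psi$ is injective. A hard link of $Y$ is the image of a hard block, and hard blocks are links.

\medskip\noindent\emph{``2. $\Rightarrow$ 1.''}
If $\varphi$ maps a link $B$ to a link, put $\psi(B)=\varphi(B)$. Now consider a heavy item $g=y^\pi$ of $Y$. The blocks belonging to atoms in $\varphi^{-1}(g)$ form a countable linear order, which we embed into $\eta$. This assigns to each such block $B$ its own copy of $y^\zeta$ in $g$. By (A1) and Lemma~\ref{lem:blocks}.1, that copy contains a block $\psi(B)$ with $B\emb_n\psi(B)$. The map $\psi$ is strictly increasing and its image contains all hard blocks. Lemma~\ref{lem:glue} yields an $n$-embedding, which is full by Lemma~\ref{lem:soft}.2.
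\end{proof}

\noindent
The relation $\emb_n$ on blocks also determines the ranking and the soft frames at the next level.

\begin{lemma}\label{lem:next}
Let $f\in E$ have rank $r$. Let $u$ be a term which is an $r$-frame and whose first and last items have rank $r$. Then $u\fac_{n+1}f$ if and only if for every inner block $B$ of $u$ there is $C\in\Gamma(f)$ with $B\emb_n C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:emb}, we have $u\fac_{n+1}f$ if and only if there is an $n$-embedding $u\to f$. Given one, every inner block $B$ satisfies $B\emb_n\psi(B)$. Then $\psi(B)$ has no endpoints, so it is an inner block of $f$.

Conversely, map the inner blocks of $u$ to inner blocks of $f$ as in the previous proof. All inner blocks of $f$ are soft, so Lemma~\ref{lem:glue} gives an $n$-embedding of the union of the inner blocks of $u$. This union has a factor isomorphic to $u$. To find it, start at a copy of the body in a $\zeta$-part of the first item, and stop after a copy of the body in a later $\zeta$-part of the last item.
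\end{proof}

\noindent
It remains to bound the number of frames that occur. Write terms as bracketed strings, with $(y)$ for $y^\pi$. The \emph{hosts} are the strings $()s()$ and $()t()$ together with $yy$ and $(y)(y)$ for all $y^\pi\in E$. A frame $\fr{w,x,w'}$ is \emph{admissible} if some host has a substring $(w)\,\sigma\,(w')$ such that $x$ arises from $\sigma$ by deleting the brackets which are unmatched in $\sigma$. There are $O(N^3)$ admissible frames, each of size $O(N)$. They include $s$ and $t$, and they depend on neither the level nor the ranking. The next lemma is checked in Appendix~\ref{app:algo}.

\begin{lemma}\label{lem:adm}
For every $r\ge1$, the following blocks with respect to $\Li_{r-1}$ are admissible: the members of $\Gamma(g)$ for heavy $g\in E$, the links of admissible $r$-frames, and the inner links of $y^\pi xz^\pi$ whenever $\fr{y,x,z}$ is admissible and $y^\pi,z^\pi$ are heavy.
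\end{lemma}

\noindent
A \emph{table} for level $n$ consists of a ranking and, for every rank $r$, the list of soft admissible $(r-1)$-frames.

\begin{lemma}\label{lem:compute}
From a table for level $n$ one can compute the relation $\emb_n$ on admissible $r$-frames, for all $r$, in time polynomial in $N$.
\end{lemma}

\begin{proof}
We proceed by increasing $r$ and store all results. Each comparison of $X$ with $Y$ is reduced to the following question. Given ultimately periodic sequences $(\xi_i)_{i\in I}$ and $(\xi'_j)_{j\in J}$ over intervals of $\mathbb Z$, is there a shift $d$ with $I+d=J$ such that every $\xi_i$ \emph{matches} $\xi'_{i+d}$?

For $r=0$ the frames are sequences of letters, and a full $n$-embedding is an isomorphism. So matching means equality of letters.

For $r\ge1$ we use Proposition~\ref{prop:align}. The members of the sequences are the hard links and the stretches of atoms between consecutive hard links. Each period of a heavy tail has a hard link, so a stretch has $O(N)$ atoms. An alignment maps the hard links bijectively onto the hard links, and hence each stretch into the corresponding stretch. Two hard links match if they are related by $\emb_n$. Two stretches match if there is a non-decreasing map between them satisfying (A1) to (A3). This is tested greedily, by sending each atom to the leftmost suitable atom that is still available. By Lemma~\ref{lem:adm}, all values of $\emb_n$ needed here have been stored.

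Finally we search for $d$. There are $K=O(N)$ and $P=O(N^4)$ such that, with suitable indexing, the finite ends of $I$ and $J$ lie in $[-K,K]$ and both sequences have period $P$ on each infinite side from $\pm K$ on. If $I\ne\mathbb Z$ or $J\ne\mathbb Z$, there is at most one candidate for $d$. Otherwise suppose that some $d\ge2K+P$ works. The pair $(\xi_i,\xi'_{i+d-P})$ equals $(\xi_i,\xi'_{i+d})$ if $i+d-P\ge K$. If not, then $i\le-K$ and it equals $(\xi_{i-P},\xi'_{i-P+d})$. So $d-P$ works too. By symmetry, it suffices to try $|d|<2K+P$. For each $d$ it suffices to test the indices with $|i|\le K+|d|+P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to decide $s\le_n t$ in either chain. By Theorem~\ref{thm:collapse}, the answer is the same for all $n\ge2\log_2(N+1)+2$. So we may assume $n=O(\log N)$.

First consider $\Sigma_1[<]$. By (F2), we have $s\le_1 t$ if and only if there is a strictly increasing, label-preserving map $s\to t$. Treat the letters among the items of $s$ and $t$ as soft links, and the powers as heavy items whose set $\Gamma$ is their set of letters. The two arguments about copies of $y^\zeta$ in Proposition~\ref{prop:align} show that such a map exists exactly if the greedy test for two stretches succeeds.

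For all other levels we compute tables one after the other. A table for level $n$ decides $s\le_{n+1}t$, by Theorem~\ref{thm:emb} and Lemma~\ref{lem:compute}.

\medskip\noindent\emph{Base case: level $1$.}
Let $e$ be a $\varrho$-power. In the first chain, $u\fac_1 e$ if and only if every letter of $u$ occurs in $e$. In the second chain, $u\fac_1 e$ always holds. In both cases a table is immediate.

\medskip\noindent\emph{Inductive step: from level $n$ to level $n+1$.}
Compute $\emb_n$ by Lemma~\ref{lem:compute}. Then Lemma~\ref{lem:next} decides $e\fac_{n+1}f$ for all $e,f\in E$ of equal rank. Order the equivalence classes of $\fac_{n+1}$ on $E$ first by their old rank and then by any linear extension of $\fac_{n+1}$. This is a ranking for level $n+1$, because $\fac_{n+1}$ is contained in $\fac_n$.

Let $\fr{y,x,z}$ be an admissible $(r'-1)$-frame for the new ranking. It is soft if and only if $y^\pi$ and $z^\pi$ are powers of new rank $r'$ and $y^\pi xz^\pi\fac_{n+1}y^\pi$. Suppose that the first condition holds. Then $y^\pi$ and $z^\pi$ have the same old rank $r$, and the powers in $x$ have old rank at most $r$. So Lemma~\ref{lem:next} decides the second condition. By Lemma~\ref{lem:adm}, it only asks for values of $\emb_n$ which are known.

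Every level takes time bounded by the same polynomial in $N$.
\end{proof}

\section{Summary}

The game of Huschenbett and Kufleitner can be solved in polynomial time on both quantifier alternation hierarchies, uniformly in the level (Theorem~\ref{thm:main}). This improves the decidability result of Almeida, Kl\'ima and Kunc~\cite{AKK}. Spoiler needs at most $2k+2$ blocks of quantifiers against a term of Strahler number $k$, and this bound is attained (Theorem~\ref{thm:collapse} and Proposition~\ref{prop:lower}). Together, the two results allow us to compute in polynomial time the first level at which a given inequality fails, or to see that there is none.

We have not optimized the degree of the polynomial, and we do not know whether the problem is complete for polynomial time. Our results do not address the membership problem for the levels.

\appendix

\section{Missing Proofs from Section~\ref{sec:emb}}
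\label{app:emb}

We start with a consequence of saturation. Let $u\le_n v$. Then there is a map $h\colon u\to v$ which \emph{preserves $\F_n$}: every $\F_n$-formula true of a tuple in $u$ is true of its image. To see this, enumerate the positions $p_1,p_2,\dots$ of $u$ and suppose that $h$ has this property on $p_1,\dots,p_i$. Consider the $\F_n$-formulae true of $p_1,\dots,p_{i+1}$. Since $\F_n$ is closed under conjunction and existential quantification, any finitely many of them hold of $hp_1,\dots,hp_i$ and some position of $v$. By (F2) one position serves for all of them, and we take it as $hp_{i+1}$.

Note also that relativizing an $\F_n$-sentence to a closed interval, or to the positions after a given one, yields an $\F_n$-formula up to equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
If one word is empty, then both statements say that the other is empty too. So let both be non-empty.

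\medskip\noindent\emph{``1. $\Rightarrow$ 2.''}
Let $h$ preserve $\F_{n+1}$. This fragment can express the order, the labels, and being first or last. It can also express the relativization to $[p,q]$ of any $\F_n$-sentence and of its negation. For the label-free $\F_1$, such a negation is an upper bound on the length, which is expressed with $\suc$. So $h$ is a full $n$-embedding.

\medskip\noindent\emph{``2. $\Rightarrow$ 1.''}
A full $n$-embedding $h$ preserves all literals, which settles the case $\F_{n+1}=\Sigma_1[<,\suc]$. Otherwise consider a sentence $\exists\bar x\,\chi$ with $\neg\chi$ in $\F_n$, and witnesses $\bar p$ in $u$. The tuples $\bar p$ and $h\bar p$ give factorizations $u=u_0a_1u_1\cdots a_ku_k$ and $v=v_0a_1v_1\cdots a_kv_k$. Since $h$ preserves endpoints and adjacency, we have $u_i\equiv_n v_i$ for all $i$. By composition, the two tuples satisfy the same $\F_n$-formulae. So $h\bar p$ satisfies $\chi$.
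\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
1. We may assume that $u_1$ is non-empty, with last position $p$. Let $h\colon u_1u_2\to v$ preserve $\F_n$, and cut $v$ after $hp$. The claim follows by relativization.

2. We use induction on $n$. First, $e\le_n eze$. For $n=1$ this holds because $\F_1$ is existential and has no successor predicate. For $n>1$ it is the induction hypothesis, as $z\le_{n-1}e$. Moreover $eze\le_n eee=e$, so $eze\equiv_n e$. Let $e=y^\varrho$. Since $\eta+\eta=\eta$, we have
\[ e=y^{\omega+\zeta\cdot\eta}\;y^{\zeta\cdot\eta+\omega^*}
\qquad\text{and}\qquad
eze=y^{\omega+\zeta\cdot\eta}\;\bigl(y^{\omega^*}z\,y^\omega\bigr)\;y^{\zeta\cdot\eta+\omega^*}. \]
Map the two parts of $e$ identically to the outer parts of $eze$. A closed interval meeting both parts has the form $\alpha e\beta$, where $\alpha$ is a suffix and $\beta$ a prefix of $y$. Its image spans $\alpha\,eze\,\beta\equiv_n\alpha e\beta$. Thus $e\emb_n eze$.
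\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fac}]
Applying (F2) to the two endpoints of a factor gives the following criterion: $u\fac_n v$ if and only if every $\F_n$-sentence true in $u$ is true in some factor of $v$.

1. This follows from the criterion and (F1).

2. We have $\alpha e\cdot e\beta\le_n uv$ for some $\alpha,\beta$. By Lemma~\ref{lem:basic}.1, $uv=v_1v_2$ with $\alpha e\le_n v_1$ and $e\beta\le_n v_2$. Now $v_1$ is a prefix of $u$, or $v_2$ is a suffix of $v$.

3. If $\alpha u\beta\le_n e$, then $e\equiv_n e\alpha u\beta e$ by Lemma~\ref{lem:basic}.2.

4. In every $M_{n,k}$ we have $cv\ge_{\mathcal J}e\ge_{\mathcal J}c$ by 3. So $cv\mathrel{\mathcal R}c$, and therefore $ucv\mathrel{\mathcal R}uc\ge_{\mathcal J}e$. Let $\chi$ be an $\F_n$-sentence true in $ucv$. The statement that some closed interval satisfies $\chi$ is an $\F_n$-sentence, say of depth $k$. It holds in all words $\alpha\,ucv\,\beta$, one of which equals $e$ in $M_{n,k}$. So it holds in $e$, and the criterion applies.
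\end{proof}

\section{Missing Proofs from Section~\ref{sec:algo}}
\label{app:algo}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
Unfolding the definition shows that $\ft(g)=y^{\omega^*}x$, where $(y)$ is the last minimal heavy power in the string of $g$, and $x$ is the rest of that string without its unmatched brackets. The description of $\hd(g)$ is symmetric. So a link between two heavy items is given by two successive minimal heavy powers and the text between them, with unmatched brackets deleted.

For a minimal heavy power $y^\pi$, the frame $\fr{y,\varepsilon,y}$ comes from the host $(y)(y)$. The frames which any other heavy power $y^\pi$ adds to $\Gamma$ come from the host $yy$.

Now let $\fr{w,x,w'}$ be admissible, with substring $(w)\sigma(w')$. A link between heavy items in copies of $w$ comes from the host $ww$, and likewise for $w'$. Every other link begins with the tail $(w)$ itself, in the last copy of $w$, or in $x$. It ends in $x$, in the first copy of $w'$, or with the tail $(w')$ itself. So it corresponds to a substring of $(w)\sigma(w')$. The additional brackets in the text between its two ends are unmatched brackets of $\sigma$, the closing bracket of $(w)$, or the opening bracket of $(w')$. All of them are unmatched in that text and are deleted. The same argument applies to the inner links of $w^\pi xw'^\pi$.
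\end{proof}

\end{document}
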